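\documentclass[a4paper,12pt]{scrartcl}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,bbm,hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\PRW}{P^{RW}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Random walks on random walks:\\ a short proof of the limit theorems in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a walker on $\bZ^d$ whose jump law depends on whether its site is occupied by a Poissonian field of independent random walks. For every density of the field, Bethuelsen and V\"ollering proved a strong law of large numbers and large deviation bounds when $d\geq5$, and an annealed functional central limit theorem when $d\geq 9$. We give a short proof of these results. We attach random labels to the particles and record only the smallest label at the walker's site. The law of the next record given the earlier ones is then explicit, and its dependence on the distant past is summable. The proof also gives the central limit theorem for all $d\geq5$, and it determines when the limiting covariance is non-degenerate.
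\end{abstract}

\tableofcontents

\section{Introduction}

A random walk in a dynamic random environment is expected to behave like an ordinary random walk if the environment forgets its past quickly. Conservative particle systems forget slowly, because a particle met by the walker may return much later. A basic example is the random walk on random walks (RWRW) model, in which the environment is a Poissonian field of independent random walks of density $\lambda$.

The early results on this model require $\lambda$ to be large \cite{HKS,HHSST,Bhigh} or small \cite{Blow}. On $\bZ$, laws of large numbers are now known outside small exceptional sets of densities, see \cite{HKT,CKR} and, for particles with a drift, \cite{CP}. In high dimensions, Bethuelsen and V\"ollering \cite{BV} removed all restrictions on the density. For $d\geq5$ they proved a strong law of large numbers, exponential large deviation bounds, and a functional central limit theorem whose normalisation contains a slowly varying factor. For $d\geq9$ they obtained the usual normalisation, and they predicted that $d\geq5$ should suffice.

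The proof in \cite{BV} is the only one that we know of. It describes the field conditioned on the occupied and vacant sites seen along a path. The conditioning says that \emph{some} particle visited each occupied site, and one particle may account for many sites. These overlapping constraints are resolved by repeatedly decomposing, coarsening and lifting a conditioned Poisson process \cite[Theorem 4.2 and Section 6]{BV}. The outcome is converted into a logarithmic mixing rate, to which the general theory of \cite{BVcone} and limit theorems for $\phi$-mixing sequences are applied.

The purpose of this article is to give a direct proof, which avoids these steps by conditioning on slightly more. Each particle carries an independent uniform label, and we record the \emph{smallest} label at the walker's site. Such a record names one particle that is present and says that all particles with smaller labels are absent. These are constraints on individual particles, so the particles stay independent. Moreover, at most one particle is named per time step. A union bound then shows that the records older than $k$ steps change the law of the next one by $O(k^{1-d/2})$. This is summable for $d\geq5$, and a classical coupling reduces the limit theorems to Azuma's inequality and the invariance principle for independent summands. In particular, the prediction above is confirmed.

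Several ingredients come from earlier work. From \cite{BVcone,BV} we take the idea of studying the sequence of observations and jumps. From \cite{BV} we also take the idea of anchoring a particle at a visit to the walker's path and controlling it afterwards by avoidance and heat kernel estimates. Labelled trajectories are the usual way of coupling different densities, as for random interlacements \cite{Sz}. Our description of a Poisson process given finitely many minima is an instance of the decomposition into extremal and subextremal functions of Dombry and Eyi-Minko \cite{DE}. Chains with summable memory and their coupling go back to \cite{DF,Ha}, and we use the coupling in the form found in \cite{BFG}. For the passage from coupling to concentration through martingales, see \cite{CGT} and, for dynamic environments, \cite{RV}. We prove what we need of all these. Our contribution is the observation that the smallest label turns the RWRW model into a chain with summable memory.

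\subsubsection*{Outline of the paper}

Section \ref{sec:model} contains the model and the results. In Section \ref{sec:proofs} we introduce the labels, state a coupling theorem and deduce the results from it. Section \ref{sec:env} computes the conditional law of the smallest label, and Section \ref{sec:coupling} uses this to prove the coupling theorem.

\section{The model and the main results}\label{sec:model}

Let $p$ be a probability distribution on $\bZ^d$ with finite support and invertible covariance matrix, and let $\lambda\in[0,\infty)$. At time $0$, place independent Poisson($\lambda$) numbers of particles on the sites of $\bZ^d$. The particles perform independent discrete-time random walks with step law $p$. Put $\omega_t(x)=1$ if some particle is at $x$ at time $t$, and $\omega_t(x)=0$ otherwise.

Let $\alpha(0,\cdot)$ and $\alpha(1,\cdot)$ be probability distributions on $\bZ^d$ with finite supports $\cR_0$ and $\cR_1$. Given $\omega$, the walker $(X_t)$ is the Markov chain started at the origin $o$ with
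\[
P_\omega(X_{t+1}=x+z\mid X_t=x)=\alpha(\omega_t(x),z).
\]
We write $P$ and $E$ for the annealed law and expectation, which average over both the particles and the walker. The set of possible jumps is $\cR:=\cR_0\cup\cR_1$ if $\lambda>0$, and $\cR:=\cR_0$ if $\lambda=0$. The Euclidean norm is denoted by $|\cdot|$, and $\rho:=\max_{z\in\cR}|z|$. Constants depend only on $d,p,\lambda,\alpha$, and those named $C,c$ may change from line to line.

\begin{thm}\label{thm:main}
Let $d\geq5$ and $\lambda\in[0,\infty)$. There is $v\in\bR^d$ with the following properties.
\begin{itemize}
\item[a)] Strong law of large numbers (SLLN): $X_t/t\to v$, $P$-almost surely and in $L^1$.
\item[b)] Large deviation bounds (LDBs): there are $C,c>0$ such that
\[
P\big(|X_t/t-v|>\epsilon\big)\leq Ce^{-c\epsilon^2t}\qquad\text{for all }\epsilon>0,\ t\in\bN.
\]
\end{itemize}
\end{thm}

This is \cite[Theorem 2.1]{BV}, with the dependence on $\epsilon$ made explicit.

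\begin{thm}\label{thm:main2}
Let $d\geq5$ and $\lambda\in[0,\infty)$. Then $\Sigma:=\lim_{n}\Cov(X_n)/n$ exists, and the following hold.
\begin{itemize}
\item[a)] Annealed functional central limit theorem (aFCLT): under $P$,
\[
\left(\frac{X_{\lfloor nt\rfloor}-v\lfloor nt\rfloor}{\sqrt n}\right)_{t\in[0,1]}\Longrightarrow (B^\Sigma_t)_{t\in[0,1]}
\]
in the Skorohod topology, where $B^\Sigma$ is a Brownian motion with covariance matrix $\Sigma$.
\item[b)] Non-degeneracy: for $a\in\bR^d$, we have $a\cdot\Sigma a>0$ if and only if $z\mapsto a\cdot z$ is not constant on $\cR$.
\end{itemize}
\end{thm}

Theorem \ref{thm:main2} contains both parts of \cite[Theorem 2.2]{BV}, with $d\geq5$ wherever $d\geq9$ is assumed there. Indeed, if $\Var(a\cdot X_n)$ diverges, then $a\cdot z$ cannot be constant on $\cR$. Hence the walk in direction $a$, centred and divided by $\sqrt{nh}$, converges to a standard Brownian motion, with the \emph{constant} $h=a\cdot\Sigma a>0$ in place of a slowly varying function. If the walker is truly $d$-dimensional, meaning that its jump laws have invertible covariance matrices, then $a\cdot z$ is non-constant on $\cR$ for every $a\neq o$. Hence $\Sigma$ is positive definite.

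\section{Proofs of the main results}\label{sec:proofs}

From now on $\lambda>0$. This loses nothing, since the walker at density $0$ has the same law as the walker at density $1$ with both jump laws equal to $\alpha(0,\cdot)$.

\subsection{The labelled local environment process}

Let $S=(\bZ^d)^{\bN_0}$. Let $\PRW_{x,t}$ be the law of a path $Y\in S$ that has i.i.d.\ increments of law $p$ and satisfies $Y_t=x$, and set $\mu=\sum_x\PRW_{x,0}$. For fixed increments, $Y_0\mapsto Y_t$ is a bijection of $\bZ^d$. Therefore
\begin{equation}\label{eq:mu}
\mu(\,\cdot\,\cap\{Y_t=x\})=\PRW_{x,t}.
\end{equation}

Let $\eta$ be a Poisson process on $[0,\lambda)\times S$ with intensity $du\,\mu(dY)$. We call a point $(u,Y)$ of $\eta$ a particle with \emph{label} $u$ and path $Y$. The labels are almost surely distinct, and the paths form the field of Section \ref{sec:model}. Define
\[
M(x,t):=\min\big(\{\lambda\}\cup\{u\colon (u,Y)\in\eta,\ Y_t=x\}\big),
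\]
so that $\omega_t(x)=\ind_{M(x,t)<\lambda}$. Given $\eta$, the walker has law $P_\omega$. The \emph{labelled local environment process} is
\[
\xi_t:=\big(M(X_t,t),\,X_{t+1}-X_t\big)\in\Xi:=[0,\lambda]\times\cR .
\]
Let $\cH_t:=\sigma(\xi_0,\dots,\xi_{t-1})$. Note that $\cH_0$ is trivial and $X_t$ is $\cH_t$-measurable.

We need two facts about this process. They are proved in Sections \ref{sec:env} and \ref{sec:coupling}, respectively.

\begin{lem}[Ellipticity]\label{lem:ell}
Let $d\geq3$. There is $\epsilon_0>0$ such that, almost surely, $P(\omega_t(X_t)=i\mid\cH_t)\geq\epsilon_0$ for all $t\geq0$ and $i\in\{0,1\}$.
\end{lem}

\begin{thm}[Coupling]\label{thm:coupling}
Let $d\geq5$. There is $K\in(0,\infty)$ such that the following hold.
\begin{itemize}
\item[i)] For all $s,t\geq0$, almost surely, $\big|E[X_{s+t}-X_s\mid\cH_s]-EX_t\big|\leq K$.
\item[ii)] For each $\ell\in\bN$, the walk can be coupled with i.i.d.\ copies $V_1,V_2,\dots$ of $X_\ell$ so that $E|X_{i\ell}-X_{(i-1)\ell}-V_i|^2\leq K^2$ for all $i\geq 1$.
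\end{itemize}
\end{thm}

\subsection{The law of large numbers and large deviation bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $e_t=EX_t$. Theorem \ref{thm:coupling}i) gives $|e_{s+t}-e_s-e_t|\leq K$, and hence $|e_{kn}/(kn)-e_n/n|\leq K/n$. Exchanging $k$ and $n$, we find $|e_k/k-e_n/n|\leq K/k+K/n$. So $e_n/n$ has a limit $v$, with $|v|\leq\rho$ and
\begin{equation}\label{eq:mean}
|e_n-nv|\leq K .
\end{equation}

Put $\bar X_t=X_t-tv$. For fixed $N$, consider the martingale $Z_j=E[\bar X_N\mid\cH_j]$, $0\leq j\leq N$. By Theorem \ref{thm:coupling}i) and \eqref{eq:mean},
\begin{equation}\label{eq:mart}
|Z_j-\bar X_j|\leq 2K,\qquad Z_N=\bar X_N .
\end{equation}
In particular, its increments are bounded by $4K+2\rho$. Azuma's inequality \cite{Az} states that a real martingale with increments bounded by $b$ has a $t$-step displacement of size at least $r$ with probability at most $2e^{-r^2/(2tb^2)}$. Apply it to the coordinates of $Z$ between times $s$ and $N=s+t$. By \eqref{eq:mart}, we get
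\begin{equation}\label{eq:conc}
P\big(|\bar X_{s+t}-\bar X_s|\geq r\big)\leq Ce^{-cr^2/t},\qquad s\geq0,\ t\geq1,
\end{equation}
first for $r\geq4K$, and then for all $r\geq0$ by enlarging $C$. Taking $s=0$ and $r=\epsilon t$ proves b). Part a) follows by the Borel--Cantelli lemma and bounded convergence.
\end{proof}

\subsection{The central limit theorem}

We use the invariance principle for triangular arrays in the following form, a special case of \cite[Theorem 7.1.4]{EK}. For each $n$, let $\zeta_{n,1},\zeta_{n,2},\dots$ be centred i.i.d.\ vectors in $\bR^d$. Suppose that real numbers $k_n\to\infty$ satisfy $k_n\Cov(\zeta_{n,1})\to\Sigma$ and $k_nE|\zeta_{n,1}|^4\to0$. Then $(\sum_{j\leq k_nt}\zeta_{n,j})_{t\in[0,1]}$ converges in law to $B^\Sigma$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
\emph{Existence of $\Sigma$.} Fix a unit vector $a$ and let $f(n)=\sqrt{\Var(a\cdot X_n)/n}$. By Theorem \ref{thm:coupling}ii), $X_{k\ell}$ is within $kK$ of $V_1+\dots+V_k$ in $L^2$. Comparing standard deviations gives
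\[
|f(k\ell)-f(\ell)|\leq K\sqrt{k/\ell},\qquad k,\ell\in\bN .
\]
Take $k=2$ and sum a geometric series. This shows that $f(2^j\ell)$ has a limit $\sigma_\ell$ as $j\to\infty$, and that $|f(\ell)-\sigma_\ell|\leq5K/\sqrt\ell$. The same inequality gives $|f(2^j\ell)-f(2^j)|\leq K\sqrt{\ell/2^j}$, so $\sigma_\ell=\sigma_1$. Thus $f(\ell)\to\sigma_1$, and $\Sigma$ exists by polarisation.

\emph{Part a).} Apply Theorem \ref{thm:coupling}ii) with $\ell=\lceil n^{2/3}\rceil$. By \eqref{eq:mean} and \eqref{eq:conc}, we have $E|V_1-e_\ell|^4\leq C\ell^2$. The invariance principle therefore applies to $\zeta_{n,j}=(V_j-e_\ell)/\sqrt n$ with $k_n=n/\ell$. It remains to compare these sums with the walk. For an integer $0\leq t\leq n$ and $i=\lfloor t/\ell\rfloor$, \eqref{eq:mean} gives
\[
\Big|\bar X_t-\sum_{j\leq i}(V_j-e_\ell)\Big|\leq|\bar X_t-\bar X_{i\ell}|+\sum_{j\leq n/\ell}\big(|X_{j\ell}-X_{(j-1)\ell}-V_j|+K\big).
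\]
The last sum does not depend on $t$ and has mean at most $2Kn^{1/3}$. By \eqref{eq:conc}, the probability that $|\bar X_t-\bar X_{i\ell}|\geq\epsilon\sqrt n$ for some $t\leq n$ is at most $Cne^{-c\epsilon^2n/\ell}$, which tends to $0$. So the maximum over $t\leq n$ of the left-hand side is $o(\sqrt n)$ in probability, and a) follows.

\emph{Part b).} If $a\cdot z$ is constant on $\cR$, then $a\cdot X_n$ is deterministic and $a\cdot\Sigma a=0$. Otherwise, normalise $|a|=1$ and choose $z\in\cR$ with $a\cdot z\neq a\cdot v$. Then choose $\ell$ with $\ell\,|a\cdot(z-v)|\geq4K+1$. By Lemma \ref{lem:ell}, given $\cH_t$, the next jump equals $z$ with probability at least $\epsilon_1:=\epsilon_0\max_i\alpha(i,z)>0$.

Consider the martingale $Z$ with $N=k\ell$. For each $i\leq k$, all jumps between times $(i-1)\ell$ and $i\ell$ equal $z$ with probability at least $\epsilon_1^\ell$. On this event, $|a\cdot(Z_{i\ell}-Z_{(i-1)\ell})|\geq1$ by \eqref{eq:mart}. Since martingale increments are orthogonal,
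\[
\Var(a\cdot X_{k\ell})=\sum_{i=1}^kE\big|a\cdot(Z_{i\ell}-Z_{(i-1)\ell})\big|^2\geq k\epsilon_1^\ell .
\]
Hence $a\cdot\Sigma a\geq\epsilon_1^\ell/\ell>0$.
\end{proof}

\section{Properties of the labelled environment}\label{sec:env}

In this section we compute the law of $\xi_t$ given $\cH_t$ and read off Lemma \ref{lem:ell}. We begin with two estimates for a single particle.

\subsection{Random walk estimates}

Let $\theta_j:=\max_x\PRW_{o,0}(Y_j=x)$. Since $p$ has an invertible covariance matrix,
\begin{equation}\label{eq:heat}
\theta_1<1\qquad\text{and}\qquad\theta_j\leq Cj^{-d/2},\quad j\geq1 .
\end{equation}
The second bound is the classical heat kernel estimate, see \cite[Theorem 6.2]{Es}. The next lemma is a version of \cite[Lemma 4.3]{BV}, for which we give a different proof.

\begin{lem}[Avoidance]\label{lem:avoid}
Let $d\geq3$. There is $\delta>0$ such that, for every sequence $(y_j)$ in $\bZ^d$,
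\[
\PRW_{o,0}(Y_j\neq y_j\text{ for all }j\geq1)\geq\delta .
\]
\end{lem}

\begin{proof}
As $\sum_j\theta_j<\infty$, we can fix $k$ with $\sum_{j\geq1}\min(1/k,\theta_j)\leq1/2$. The sites that can be reached at time $j$ while avoiding the sequence form the set $G_j$, where $G_0=\{o\}$ and $G_{j+1}=(G_j+\supp p)\setminus\{y_{j+1}\}$. Finite non-empty sets $A,B\subset\bZ^d$ satisfy $|A+B|\geq|A|+|B|-1$, because in the lexicographic order $A+\min B$ and $\max A+B$ share only one point. Since $|\supp p|\geq3$, it follows that $|G_k|\geq k$.

Start a walk at time $k$ from a uniformly chosen point of $G_k$. It is at $y_{k+j}$ at time $k+j$ with probability at most $\min(1/k,\theta_j)$. Hence there is $x\in G_k$ from which the walk avoids the rest of the sequence with probability at least $1/2$. Following a fixed avoiding path from $o$ to $x$ first, we obtain the claim with $\delta=\frac12\min_{z\in\supp p}p(z)^k$.
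\end{proof}

Under $\PRW_{x,t}$, the process $(x-Y_{t-j})_{0\leq j\leq t}$ is a random walk with step law $p$. So \eqref{eq:heat} and Lemma \ref{lem:avoid} also apply backwards in time.

\subsection{The conditional law of the smallest label}

Let $d\geq 3$. A \emph{history} is a finite, possibly empty, word $w=((m_s,z_s))_{0\leq s<t}$ with letters in $\Xi$. Its path is $\gamma_s=z_0+\dots+z_{s-1}$, $0\leq s\leq t$. A particle with label $u$ must have been absent whenever a value above $u$ was recorded. That is, its path must lie in
\[
A_u:=\{Y\in S\colon Y_r\neq\gamma_r\text{ for all }0\leq r<t\text{ with }m_r>u\}.
\]
We call $s<t$ an \emph{anchor} of $w$ if $m_s<\lambda$ and $m_r\neq m_s$ for all $s<r<t$. Thus each recorded label has one anchor, the last time at which it was recorded. For $u\in[0,\lambda)$ and for anchors $s$, set
\begin{align*}
q_w(u)&:=\PRW_{\gamma_t,t}(A_u),\\
h_w(s)&:=\PRW_{\gamma_s,s}\big(Y_t=\gamma_t\;\big|\;Y_r\neq\gamma_r\text{ for all }s<r<t\text{ with }m_r>m_s\big).
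\end{align*}
The event on which we condition has probability at least $\delta$ by Lemma \ref{lem:avoid}, and it does not involve the step from $t-1$ to $t$. Together with Lemma \ref{lem:avoid} applied backwards, this gives
\begin{equation}\label{eq:qh}
h_w(s)\leq\min(\theta_1,\theta_{t-s}/\delta),\qquad\delta\leq q_w(u)\leq1 .
\end{equation}

Form a random subset $\Pi_w$ of $[0,\lambda)$ as follows. Take a Poisson process with intensity $q_w(u)\,du$. Then, independently for each anchor $s$, add the point $m_s$ with probability $h_w(s)$. Let $g(\cdot\mid w)$ be the law of the letter $(m,z)$, where $m=\min(\Pi_w\cup\{\lambda\})$ and, given $m$, the jump $z$ has law $\alpha(\ind_{m<\lambda},\cdot)$.

\begin{prop}\label{prop:kernel}
The conditional law of $\xi_t$ given $\cH_t$ is $g(\cdot\mid\xi_0,\dots,\xi_{t-1})$.
\end{prop}

The proof uses the multivariate Mecke equation \cite[Theorem 4.4]{LP}. It states that, for a Poisson process $\eta$ with $\sigma$-finite intensity $\Lambda$ and measurable $f\geq0$,
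\[
E\sum_{x_1,\dots,x_k}f(x_1,\dots,x_k,\eta)=\int Ef\Big(x_1,\dots,x_k,\eta+\sum_i\delta_{x_i}\Big)\,\Lambda(dx_1)\cdots\Lambda(dx_k),
\]
where the first sum runs over $k$-tuples of distinct points of $\eta$.

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Fix a path $\gamma_0=o,\gamma_1,\dots,\gamma_t$ with steps in $\cR$, and let $L=(M(\gamma_s,s))_{0\leq s<t}$. Given $\eta$, the walker follows $\gamma$ with probability $\prod_{s<t}\alpha(\ind_{L_s<\lambda},\gamma_{s+1}-\gamma_s)$. This depends on $\eta$ only through $L$. So, on the event that the walker follows $\gamma$, the law of $\eta$ given $\cH_t$ is its law given $L$. We now compute the latter.

Let $m\in[0,\lambda]^t$, and let $w$ be the history formed by $m$ and $\gamma$. As labels are distinct, $L=m$ holds if and only if
\begin{itemize}
\item[(1)] for each anchor $s$ there is a particle $(m_s,Y^s)$ with $Y^s\in D_s$, where
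\[
D_s:=A_{m_s}\cap\{Y\colon Y_r=\gamma_r\text{ for all }r<t\text{ with }m_r=m_s\};
\]
\item[(2)] no other particle lies in $F:=\{(u,Y)\colon Y\notin A_u\}$.
\end{itemize}
By \eqref{eq:mu}, $\mu(D_s)\leq1$ and $F$ has intensity at most $\lambda t$.

The \emph{pattern} of $m$ specifies which coordinates equal $\lambda$ and which equal each other. Fix one of the finitely many patterns, $\pi$. It determines the set $J$ of anchors, and a vector $m$ with pattern $\pi$ is determined by $(m_s)_{s\in J}$. If $L$ has pattern $\pi$, then exactly one tuple $(m_s,Y^s)_{s\in J}$ of distinct particles satisfies (1) and (2). Otherwise no tuple does. The Mecke equation thus gives, for measurable $f\geq0$,
\begin{align*}
&E\big[f(L,\eta);\ L\text{ has pattern }\pi\big]\\
&\quad=\int_{[0,\lambda)^J}\int_{\prod_{s\in J}D_s}E\Big[f\Big(m,\eta+\sum_{s\in J}\delta_{(m_s,Y^s)}\Big);\ \eta(F)=0\Big]\prod_{s\in J}\mu(dY^s)\prod_{s\in J}dm_s .
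\end{align*}
For fixed $m$, the paths $Y^s$ and the process $\eta$ on the right are integrated against a finite product measure. Normalising it, we see that, given $L=m$, the field consists of the following independent parts:
\begin{itemize}
\item a Poisson process with intensity $\ind_{Y\in A_u}\,du\,\mu(dY)$;
\item for each anchor $s$, one particle with label $m_s$ and path of law $\mu(\cdot\mid D_s)$.
\end{itemize}
By \eqref{eq:mu}, the labels of the Poisson part that are at $\gamma_t$ at time $t$ form a Poisson process with intensity $q_w(u)\,du$. For an anchor $s$, the event $D_s$ forces $Y_s=\gamma_s$, and after time $s$ it imposes only the avoidance appearing in the definition of $h_w(s)$. The parts of the path before and after $s$ are independent under $\PRW_{\gamma_s,s}$, so $\mu(Y_t=\gamma_t\mid D_s)=h_w(s)$.

Hence, given $\cH_t$, the set of labels at the walker's site at time $t$ has the law of $\Pi_w$. Finally, given $\eta$ and $X_0,\dots,X_t$, the next jump has law $\alpha(\omega_t(X_t),\cdot)$.
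\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ell}]
By \eqref{eq:qh}, every history $w$ satisfies
\begin{equation}\label{eq:ell}
g(m=\lambda\mid w)\geq e^{-\lambda}\prod_{j\geq1}\big(1-\min(\theta_1,\theta_j/\delta)\big),\qquad g(m<\lambda\mid w)\geq1-e^{-\lambda\delta}.
\end{equation}
The product is positive by \eqref{eq:heat}. Take $\epsilon_0$ to be the smaller of the two lower bounds.
\end{proof}

\section{Coupling for the labelled local environment process}\label{sec:coupling}

It remains to prove Theorem \ref{thm:coupling}. We first bound the influence of the distant past on $g$. The total variation distance is normalised to take values in $[0,1]$.

\begin{lem}[Loss of memory]\label{lem:memory}
Let $d\geq3$ and $k\geq0$. If two histories $w,w'$ end in the same $k$ letters, then
\[
\|g(\cdot\mid w)-g(\cdot\mid w')\|_{TV}\leq b_k:=\min\Big(1-\epsilon_0,\ 2(\lambda+\delta^{-1})\sum_{j>k}\theta_j\Big).
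\]
\end{lem}

\begin{proof}
By \eqref{eq:ell}, both laws give mass at least $\epsilon_0\alpha(0,z)$ to each letter $(\lambda,z)$. This proves the first bound. For the second, by the triangle inequality, it suffices to prove half of it when $w'$ consists of the last $k$ letters of $w$. Let $t$ be the length of $w$, and shift $w'$ in space and time so that its path also ends at $\gamma_t$ at time $t$.

Whether $s$ is an anchor, and the value of $h_w(s)$, depend only on the letters from $s$ onwards. So the anchors $s\geq t-k$ contribute in the same way to $\Pi_w$ and $\Pi_{w'}$. By \eqref{eq:qh}, the probability that some older anchor contributes to $\Pi_w$ is at most $\delta^{-1}\sum_{j>k}\theta_j$. Moreover,
\[
0\leq q_{w'}(u)-q_w(u)\leq\PRW_{\gamma_t,t}(Y_r=\gamma_r\text{ for some }r<t-k)\leq\sum_{j>k}\theta_j .
\]
So the two Poisson processes can be coupled to differ with probability at most $\lambda\sum_{j>k}\theta_j$. Altogether, $\Pi_w\neq\Pi_{w'}$ with probability at most $(\lambda+\delta^{-1})\sum_{j>k}\theta_j$. When the two sets agree, we use the same jump.
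\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Since $d\geq5$, \eqref{eq:heat} gives $\sum_kb_k\leq C\sum_jj\theta_j<\infty$. As every $b_k$ is less than $1$,
\[
\beta:=\prod_{k\geq0}(1-b_k)>0 .
\]

Fix a history $w$. Extend $w$ and the empty history simultaneously, one letter at a time according to $g$, using at each step the maximal coupling of the two laws. By Proposition \ref{prop:kernel}, the first continuation has the law of the future of $\xi$ given the history $w$, and the second has the law of $\xi$.

If the last $k$ pairs of new letters agree, then by Lemma \ref{lem:memory} the next pair agrees with conditional probability at least $1-b_k$. So at the start, and again after each disagreement, the conditional probability of never disagreeing afterwards is at least $\beta$. The total number $\Delta$ of disagreements therefore satisfies
\[
P(\Delta\geq j)\leq(1-\beta)^j,\qquad j\geq0,
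\]
uniformly in $w$. In particular, $E\Delta^2\leq2/\beta^2$. At all times, the displacements of the two continuations differ by at most $2\rho\Delta$, which has $L^2$-norm at most $K:=1+3\rho/\beta$. Taking $w=(\xi_0,\dots,\xi_{s-1})$ and averaging over the coupling proves i).

For ii), generate $\xi$ in blocks of $\ell$ letters. To produce block $i$, run the coupling for $\ell$ steps with fresh randomness and $w=(\xi_0,\dots,\xi_{(i-1)\ell-1})$. Append the first continuation to $\xi$, and let $V_i$ be the displacement of the second. The resulting process $\xi$ has the correct law. Given everything generated before block $i$, the vector $V_i$ has the law of $X_\ell$, so the $V_i$ are i.i.d. The bound on $\Delta$ gives $E|X_{i\ell}-X_{(i-1)\ell}-V_i|^2\leq K^2$.
\end{proof}

\begin{rem}
The assumption $d\geq5$, rather than $d\geq3$, was used only to ensure that $\sum_jj\theta_j<\infty$. The argument does not settle the cases $d=3$ and $d=4$.
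\end{rem}

\end{document}
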